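\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\e}{\mathsf e}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\bA}{\mathbf A}
\newcommand{\bT}{\mathbf T}
\newcommand{\bP}{\mathbf P}
\newcommand{\bK}{\mathbf K}
\newcommand{\bM}{\mathbf M}
\newcommand{\wh}{\widehat}

\begin{document}

\title[Dilogarithmic central extensions in higher rank]{The dilogarithmic central extension of the Ptolemy-Thompson group for an arbitrary simple Lie algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

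\begin{abstract}
Kim showed that the Kashaev quantization of universal Teichm\"uller space gives a central extension of Thompson's group $T$ whose class is $6\chi$, where $\chi$ is the Euler class. We extend the quantization and the computation from $\slt$ to every simple Lie algebra $\g$. The resulting projective representation of $T$ has class $\chi\otimes e^{2\pi i(c-r)/24}$, where $r$ is the rank of $\g$ and $c$ is the central charge of Toda conformal field theory. For simply laced $\g$ this replaces Kim's $6$ by the product of the Coxeter number and the dimension of $\g$. We also compute the class of the irreducible Fock-Goncharov representation of a mapping class group at trivial central character, and find the Toda anomaly again.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and overview}

Quantum Teichm\"uller theory produces representations of mapping class groups that are only projective. Their failure to be linear is measured by a second cohomology class, which is the first invariant to compare when the theory is matched with a conformal field theory. In Kashaev's version \cite{Kas98} the whole construction rests on the following data, called a semi-symmetric $T$-matrix in \cite{FuKas14}.

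\begin{definition}
A {\em Kashaev system with constant $\zeta$} is a Hilbert space $\cH$ with unitary operators $\bA$ on $\cH$ and $\bT$ on $\cH\otimes\cH$ such that
\begin{equation}\label{eq:kash}
\bA^3=1,\qquad \bT_{23}\bT_{12}=\bT_{12}\bT_{13}\bT_{23},\qquad \bT_{12}\bA_1\bT_{21}=\zeta\,\bA_1\bA_2\bP,
\end{equation}
where $\bP$ exchanges the two factors.
\end{definition}

The further relation $\bA_1\bT_{12}\bA_2=\bA_2\bT_{21}\bA_1$ follows from these \cite[\S1.3]{FuKas14}. Kashaev's own system depends on a parameter $b>0$, has $\cH=L^2(\R)$, and has constant $\zeta_{\slt}=e^{-\pi i(b+b^{-1})^2/12}$. He related this constant to the Liouville central charge in \cite{Kas99}.

The universal counterpart of a mapping class group is the Ptolemy-Thompson group $T$. For integers $n,p$, let $T_{n,p,0,0}$ be the group generated by $\alpha,\beta$ and a central element $z$, subject to
\begin{gather*}
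(\beta\alpha)^5=z^n,\qquad \alpha^4=z^p,\qquad \beta^3=1,\\
[\beta\alpha\beta,\alpha^2\beta\alpha\beta\alpha^2]=[\beta\alpha\beta,\alpha^2\beta\alpha^2\beta\alpha\beta\alpha^2\beta^2\alpha^2]=1 .
\end{gather*}
Setting $z=1$ gives $T$. Funar and Sergiescu \cite[Thm.~1.2]{FuS10} proved that $T_{n,p,0,0}$ is a central extension of $T$ by $\Z$ with class $(12n-15p)\chi$, where $\chi$ is the Euler class.

Given a Kashaev system, let $\mathscr M=\bigotimes_{j\in\mathbb Q^\times}\cH$ be the infinite tensor product with respect to one unit vector of $\cH$. Each permutation $\gamma$ of $\mathbb Q^\times$ acts on it by a unitary operator $\bP_\gamma$. With the permutations $\gamma_\alpha,\gamma_\beta$ of \cite[\S2.4]{Ki12}, put
\begin{equation}\label{eq:ab}
\wh\alpha=\bA_{-1}\bT_{-1,1}^{-1}\bA_{1}\bP_{\gamma_\alpha},\qquad \wh\beta=\bA_{-1}\bP_{\gamma_\beta}.
\end{equation}

\begin{theorem}[Kim \cite{Ki12}]\label{thm:kim}
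The operators $\wh\alpha$, $\wh\beta$ and $z=\zeta^{-1}$ satisfy the relations of $T_{3,2,0,0}$. The class of this extension is $6\chi$.
\end{theorem}

Kim states this for Kashaev's system, but both of his proofs use only the relations above.

Kashaev's system belongs to $\slt$, whereas higher Teichm\"uller spaces exist for every simple Lie algebra $\g$ \cite{FoG06}. Kashaev-type coordinates for $\mathfrak{sl}_m$ were proposed in \cite{Ki14}. Consistency was proved there for $m=3$ at the level of algebra automorphisms, and both a Hilbert space realization and the case $m>3$ were left open. The pentagon equation for higher rank flips has been obtained in the setting of quantum groups \cite{Ip14,DSSV25}. Fock-Goncharov \cite{FoG09} and Goncharov-Shen \cite{GSh19} quantize the cluster structure and obtain projective representations with unspecified scalars. On the reducible Hilbert space of \cite{FoG09} the scalars are trivial \cite{Ki16}. For irreducible representations and $\g=\slt$ they are computed in \cite{Ki20}. As far as we know, neither a constant $\zeta$ nor the resulting extension class has been determined for any $\g\ne\slt$.

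Let $\g$ have rank $r$ and $N$ positive roots. Give its real Cartan subalgebra $\h$ the invariant inner product for which long roots have square length $2$, and identify $\h$ with its dual. Let $\rho$ and $\rho^\vee$ be the half-sums of the positive roots and coroots, and let $\ell$ be the dimension of the fixed space of the longest Weyl group element $w_0$. For $b>0$ set
\[
c_\g=r+12\,|b\rho+b^{-1}\rho^\vee|^2,\qquad \zeta_\g=\exp\Big(-\frac{\pi i}{6}\,|b\rho+b^{-1}\rho^\vee|^2\Big).
\]
The number $c_\g$ is the central charge of Toda theory, that is, of the $W$-algebra of $\g$.

\begin{theorem}[Kashaev quantization for $\g$]\label{thm:system}
For every simple $\g$ and every $b>0$, the rotation of a triangle and the flip in the higher Teichm\"uller theory of $\g$ are quantized by a Kashaev system on $L^2(\R^{(N+r+3\ell)/2})$ with constant $\pm\zeta_\g$.
\end{theorem}

The operators are defined in \S\ref{sec:ext}. For $\g=\slt$ they are Kashaev's, up to scalars. For an integral cohomology class $x$ and $\omega\in{\rm U}(1)$, write $x\otimes\omega$ for the image of $x$ under the coefficient map $1\mapsto\omega$.

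\begin{theorem}[Main theorem]\label{thm:main}
For every simple $\g$ and every $b>0$, the projective unitary representation of $T$ given by this system and \eqref{eq:ab} has class
\[
\chi\otimes e^{2\pi i(c_\g-r)/24}\ \in\ H^2(T;{\rm U}(1)).
\]
In particular, it can be made linear if and only if $c_\g-r\in24\Z$.

Suppose that $\g$ is simply laced with Coxeter number $\mathsf h$, and put $D=\mathsf h\dim\g/6$. Then the representation lifts to a linear representation of $T_{3D,2D,0,0}$ in which $z$ acts by $\zeta_{\slt}^{-1}$, as in Kim's theorem. The class of this extension is
\[
(\mathsf h\dim\g)\,\chi\ \in\ H^2(T;\Z).
\]
\end{theorem}

This gives $6\chi$ for $\slt$, $(m^3-m)\chi$ for $\mathfrak{sl}_m$, and $7440\chi$ for $E_8$.

There is a counterpart for surfaces. Let $\Gamma$ be the pure mapping class group of a surface of genus $g$ with $s$ punctures. Let $\lambda$ be one quarter of the Meyer class and ${\rm eu}_p$ the Euler class of the puncture $p$, with the signs of \cite{FuKas14}.

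\begin{theorem}\label{thm:surface}
Let $g\ge3$ and $s\ge4$. For every simple $\g$ and every $b>0$, the irreducible Fock-Goncharov quantization at trivial central character is a projective representation of $\Gamma$ with class
\[
\lambda\otimes e^{\pi i c_\g}+\sum_p{\rm eu}_p\otimes e^{2\pi i(c_\g-r)/24}.
\]
\end{theorem}

This is the anomaly of conformal blocks of central charge $c_\g$ with fields of weight $(c_\g-r)/24$ at the punctures. It therefore supports the conjectural relation with Toda theory described in \cite{GSh19}.

The proof does not compute with the mutation sequences that realize a flip. In \S\ref{sec:period} we express the scalar attached to a closed sequence of mutations through two sums of Rogers dilogarithms, one for the seed and one for its Langlands dual. These sums are constant, so they can be evaluated at any point. In \S\ref{sec:seeds} we evaluate them on the image of the principal ${\rm SL}_2$, where they reduce to the sums for $\slt$. This gives $\zeta^6$ up to a sign, and the sign is read off from the metaplectic group in \S\ref{sec:ext}. The use of Rogers sums of flips is close in spirit to the construction of the second Chern class by Goncharov and Kislinskyi \cite{GKi21}.

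Two limitations should be noted. If $w_0=-1$, the operators $\bA,\bT$ are determined up to scalars by the quantum cluster transformations. If $w_0\ne-1$ they are not, and we complete them with auxiliary copies of the $\slt$ theory, taken in pairs of opposite orientation whose contributions to the Rogers sums cancel. The representation in Theorem~\ref{thm:surface} involves no such choice. Second, we do not treat nonzero central characters on surfaces, and the range of $(g,s)$ is inherited from \cite{FuKas14}.

\section{Dilogarithm identities for periods of seeds}\label{sec:period}

\subsection{Seeds and periods}

A {\em seed} consists of a finite set $I$ divided into {\em mutable} and {\em frozen} indices, positive rational numbers $d_i$, and a real matrix $\varepsilon$. We require that $d_i\varepsilon_{ij}=-d_j\varepsilon_{ji}$, and that $\varepsilon_{ij}\in\Z$ unless $i,j$ are both frozen. Let $\Lambda=\R^I$, with the logarithms $a_i$ of the cluster variables as coordinates, and put
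\[
\Omega=\tfrac12\sum d_i\varepsilon_{ij}\,da_i\wedge da_j,\qquad \e_i=d_i^{-1}\partial/\partial a_i,\qquad x_i=\Omega(\e_i,a)=\sum_j\varepsilon_{ij}a_j .
\]
Thus $\Omega(\e_i,\e_j)=\varepsilon_{ij}/d_j$. For a mutable $k$ define two bases $\mu_k^\pm\e$ by
\[
(\mu_k^\pm\e)_k=-\e_k,\qquad (\mu_k^\pm\e)_i=\e_i+\max(\pm\varepsilon_{ik},0)\,\e_k\quad(i\ne k).
\]
They differ by a transvection, and their common Gram matrix defines the mutated seed. If the space of that seed is identified with $\Lambda$ through $\mu_k^+\e$, the exchange relation reads
\begin{equation}\label{eq:exch}
a'=a-d_k\log(1+e^{x_k})\,\e_k .
\end{equation}

Let $\gamma=(k_1,\dots,k_m)$ be a sequence of mutations. It may include relabelings of $I$, which we suppress from the notation. Any signs $\sigma_t$ define bases $\e^{(t)}=\mu_{k_t}^{\sigma_t}\e^{(t-1)}$, starting from $\e^{(0)}=\e$. By sign-coherence \cite{GHKK18} there is a unique choice $\sigma_t=\epsilon_t$, the {\em tropical signs}, for which every
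\[
c_t=\epsilon_t\,\e^{(t-1)}_{k_t}
\]
is a nonzero, nonnegative combination of the initial mutable vectors. We call $\gamma$ a {\em period} if it returns every $a_i$ to itself.

\begin{theorem}[{\cite{NZ12}, \cite[\S5]{Na21}, \cite[Thm.~6.1]{BZ05}}]\label{thm:sync}
If $\gamma$ is a period, then $\e^{(m)}=\e$ for the tropical signs. Moreover, $\gamma$ remains a period when the frozen part of the seed is changed, and it also returns the quantum cluster variables of any quantization of the seed.
\end{theorem}

The {\em Langlands dual} seed has $\varepsilon^\vee_{ij}=-\varepsilon_{ji}$ and $d_i^\vee=1/d_i$. The vectors $d_i\e_i$ mutate according to $\varepsilon^\vee$, so the dual seed has the same tropical signs.

\subsection{Rogers sums}

Put $f(x)=\log(1+e^x)$ and
\[
L(x)=\frac6{\pi^2}\int_0^x\big(f(y)-yf'(y)\big)\,dy .
\]
This form of the Rogers dilogarithm is odd, and $L(\pm\infty)=\pm1$. The {\em Rogers sum} of $\gamma$ is the function
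\[
\cL_\gamma=\sum_t d_{k_t}L\big(x^{(t-1)}_{k_t}\big),
\]
where $x^{(t-1)}$ refers to the seed before the $t$-th mutation. It is additive under concatenation and changes sign under reversal. Write $\cL^\vee_\gamma$ for the Rogers sum of the dual seed.

Consider the one-form $\vartheta=\Omega(a,da)$. Substituting \eqref{eq:exch} gives $\vartheta-\vartheta'=d_k\,(f\,dx_k-x_k\,df)$ with $f=f(x_k)$. Hence
\begin{equation}\label{eq:dL}
\tfrac{\pi^2}{6}\,d\cL_\gamma=\vartheta_{\rm initial}-\vartheta_{\rm final}.
\end{equation}

\begin{lemma}[Nakanishi \cite{Na11}]\label{lem:rogers}
For a period, $\cL_\gamma=-\sum_t\epsilon_td_{k_t}$ and $\cL^\vee_\gamma=-\sum_t\epsilon_t/d_{k_t}$.
\end{lemma}

\begin{proof}
Add principal coefficients, so that the mutable $x_k$ are independent. By Theorem~\ref{thm:sync} and \eqref{eq:dL}, $\cL_\gamma$ is constant. Let all mutable $x_k$ tend to $-\infty$. By induction on $t$, we have $\epsilon_tx^{(t-1)}_{k_t}=\Omega(c_t,a)+o(1)\to-\infty$. So the $t$-th term tends to $-\epsilon_td_{k_t}$. The dual seed has the same $C$-matrices up to positive rescaling, hence the same periods, and the same argument applies to it.
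\end{proof}

\subsection{The operator of a mutation sequence}

Recall Faddeev's quantum dilogarithm \cite{Fa95}
\[
\Psi_b(x)=\exp\Big(\frac14\int_{\R+i0}\frac{e^{-2ixw}}{\sinh(wb)\sinh(w/b)}\frac{dw}{w}\Big),
\]
and set $\varphi_d(x)=\Psi_{b/\sqrt d}(\sqrt d\,x)$. This function has modulus one on $\R$. It has no zeros or poles in the strip $|{\rm Im}\,x|\le1/(2b)$, and it tends to $1$ uniformly in that strip as ${\rm Re}\,x\to-\infty$. It satisfies
\begin{gather}
\varphi_d\big(x-\tfrac{ib}{2d}\big)=(1+e^{2\pi bx})\,\varphi_d\big(x+\tfrac{ib}{2d}\big),\label{eq:diff}\\
\varphi_d(x)\varphi_d(-x)=\varphi_d(0)^2e^{\pi i dx^2},\qquad \varphi_d(0)=e^{\pi i(b^2/d+d/b^2)/24}.\label{eq:inv}
\end{gather}

Let $(W,\Omega)$ be a symplectic vector space, and let $\cH_W$ be its Schr\"odinger representation, with $[\hat v,\hat w]=\frac1{2\pi i}\Omega(v,w)$. The unitary exponentials of symmetrically ordered real quadratic forms in the $\hat v$ generate the {\em metaplectic group}. It acts on the $\hat v$ by conjugation and is a double cover of ${\rm Sp}(W)$ with kernel $\pm1$.

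A {\em realization} of a seed is a family of vectors, again denoted by $\e_i$, which spans $W$ and has the Gram matrix of the seed. It identifies $W$ with $\Lambda/{\rm rad}\,\Omega$. So two realizations in $W$ differ by a unique element of ${\rm Sp}(W)$.

\begin{definition}
Let $\e$ and $\e'$ be realizations in $W$ of the first and last seeds of $\gamma$. Put $\phi_t=\varphi_{d_{k_t}}/\varphi_{d_{k_t}}(0)$, choose signs $\sigma_t$, and set
\begin{equation}\label{eq:K}
\bK_\gamma=\phi_1\big(\sigma_1\hat\e^{(0)}_{k_1}\big)^{\sigma_1}\cdots\phi_m\big(\sigma_m\hat\e^{(m-1)}_{k_m}\big)^{\sigma_m}\,\bM,
\end{equation}
where $\bM$ is a metaplectic operator carrying $\e'$ to $\e^{(m)}$.
\end{definition}

This is the intertwiner of \cite{FoG09}, written in an irreducible representation and with a fixed normalization. By \eqref{eq:inv},
\[
\phi_1(\hat\e_{k_1})=\phi_1(-\hat\e_{k_1})^{-1}\exp\big(\pi i d_{k_1}\hat\e_{k_1}^2\big).
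\]
The last factor is metaplectic and carries $\mu_{k_1}^+\e$ to $\mu_{k_1}^-\e$. The same holds at each step. Hence, up to sign, $\bK_\gamma$ is independent of the $\sigma_t$, is multiplicative under concatenation, and is inverted by reversing $\gamma$.

\begin{proposition}\label{prop:scalar}
If $\gamma$ is a period and $\e'=\e$, then for every $b>0$
\[
\bK_\gamma=\pm\exp\Big(\frac{\pi i}{24}\big(b^2\cL^\vee_\gamma+b^{-2}\cL_\gamma\big)\Big).
\]
\end{proposition}

The underlying operator identity, \eqref{eq:U} below, goes back to \cite{FoG09} and to Kashaev-Nakanishi \cite{KasNa11}. We prove it because we need it with its exact constant, for all skew-symmetrizable periods and all $b>0$.

\begin{proof}
Use the tropical signs. Then $\bM=\pm1$ by Theorem~\ref{thm:sync}. Write $\varphi_{(t)}=\varphi_{d_{k_t}}^{\epsilon_t}$. By Lemma~\ref{lem:rogers} and \eqref{eq:inv}, it suffices to show that
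\begin{equation}\label{eq:U}
\varphi_{(1)}(\hat c_1)\cdots\varphi_{(m)}(\hat c_m)=1 .
\end{equation}

{\em Step 1: reductions.} Move the contour defining $\Psi_b$ slightly upwards. This shows that $\log\Psi_b(x)$ is holomorphic in $b$ near the positive axis and is bounded for $x\le0$, locally uniformly in $b$. For $x\ge0$ use \eqref{eq:inv}. So the left side of \eqref{eq:U} is holomorphic in $b$, and we may assume that $b$ is small.

Introduce a real variable $z_k$ for each mutable $k$. Let $U(z)$ be the left side of \eqref{eq:U} with every $\hat\e_k$ replaced by $\hat\e_k+z_k$. It is strongly continuous in $z$. Since the $c_t$ are nonnegative and nonzero, $U(z)\to1$ strongly as all $z_k\to-\infty$. It therefore suffices to show that $U(z)$ is constant.

Regard the family $U(z)$ as one operator $\mathbf U$ on $\cH_W\otimes L^2(dz)$. This is the Schr\"odinger representation of a larger symplectic space $W'$. From now on $\e_k$ and $c_t$ denote the shifted vectors in $W'$. Define $g_k\in W'$ by $\hat g_k=(2\pi i d_k)^{-1}\partial/\partial z_k$. We must show that $\mathbf U$ commutes with each $\hat g_k$.

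{\em Step 2: the algebraic identity.} Put $g_{k'}=\e_k-\sum_j\varepsilon_{kj}g_j$, summed over the mutable $j$. Then $\Omega(g_j,\e_k)=\delta_{jk}/d_k$ and $\Omega(g_{j'},\e_k)=0$. Consider the quantum torus $X^vX^w=q^{\Omega(v,w)}X^{v+w}$ on the lattice spanned by the $g_k$ and $g_{k'}$. The elements $X^{g_k},X^{g_{k'}}$ form a quantum seed with principal coefficients in the sense of \cite{BZ05}.

Let $\mathbb E_d(X)=\prod_{n\ge1}(1+q^{(2n-1)/d}X)^{-1}$ and $\mathbb E_{(t)}=\mathbb E_{d_{k_t}}(X^{c_t})^{\epsilon_t}$. The $t$-th quantum mutation is the composite of the monomial map dual to $\mu_{k_t}^{\epsilon_t}$ and conjugation by $\mathbb E_{(t)}$; see \cite{FoG09,Ke11}. Identify the tori of all the seeds along $\gamma$ by these monomial maps. Fix $k$, and let $F_t$ be the expansion in the $t$-th seed of the $k$-th cluster variable of the last seed. By the quantum Laurent phenomenon \cite{BZ05}, each $F_t$ is a Laurent polynomial. By construction and Theorem~\ref{thm:sync},
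\begin{equation}\label{eq:F}
F_{t-1}\,\mathbb E_{(t)}=\mathbb E_{(t)}\,F_t,\qquad F_0=F_m=X^{g_k}.
\end{equation}
Let $\wh F_t$ be obtained by substituting $q=e^{-\pi ib^2}$ and $X^v=e^{2\pi b\hat v}$.

{\em Step 3: domains.} Choose a norm on $W'$ with $|\Omega(v,w)|\le|v||w|$. Let $\mathcal D_R$ be the intersection of the domains of $e^{2\pi\hat v}$ for $|v|<R$. On $\mathcal D_R$ the Weyl relations extend to products $e^{2\pi\hat v}e^{2\pi\hat w}$ with $|v|+|w|<R$. Put $C=1+\max_td_{k_t}|c_t|^2$. Take $b$ so small that $C^m|c_t|<1/(2b)$ for all $t$, and that $b|v|<1$ for every exponent $v$ occurring in some $F_t$.

Let $R\le C^m$ and $\psi\in\mathcal D_{CR}$. We claim that $\varphi_{(t)}(\hat c_t)\psi\in\mathcal D_R$, and that for $|v|<R$
\begin{equation}\label{eq:shift}
e^{2\pi\hat v}\,\varphi_{(t)}(\hat c_t)\,\psi=\varphi_{(t)}\big(\hat c_t-i\Omega(v,c_t)\big)\,e^{2\pi\hat v}\,\psi .
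\end{equation}
This is clear if $\nu=\Omega(v,c_t)$ vanishes. Otherwise represent $\hat c_t$ as $x$ and $\hat v$ as $\frac\nu{2\pi i}\partial_x$. The domain of $e^{2\pi\hat v}$ then consists of the functions that extend holomorphically to the strip between $\R$ and $\R-i\nu$, with bounded $L^2$ norms on horizontal lines. The function $\varphi_{(t)}$ is holomorphic in this strip. By \eqref{eq:inv} it is $O(e^{2\pi d_{k_t}|\nu{\rm Re}\,x|})$ there. This growth is absorbed by $\psi$, because $|v|+d_{k_t}|\nu||c_t|<CR$. The claim follows.

{\em Step 4: conclusion.} Take $\psi\in\bigcap_R\mathcal D_R$, and put $\psi_m=\psi$ and $\psi_{t-1}=\varphi_{(t)}(\hat c_t)\psi_t$. Then $\psi_t\in\mathcal D_{C^{t+1}}$. For an exponent $v$ in the lattice,
\[
X^v\mathbb E_{(t)}=\mathbb E_{(t)}R_v(X^{c_t})X^v,
\]
where the rational function $R_v$ depends only on $v$ modulo $\Z c_t$. The series $\mathbb E_d$ satisfies the difference equation \eqref{eq:diff}. So \eqref{eq:shift} says that, on $\psi_t$, the operator $e^{2\pi b\hat v}$ moves past $\varphi_{(t)}(\hat c_t)$ with the same factor $R_v$.

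Group the terms of $F_{t-1}$ and $F_t$ by cosets of $\Z c_t$. On each coset, \eqref{eq:F} is an identity of rational functions in the single variable $X^{c_t}$. Functional calculus for $\hat c_t$ now gives
\[
\wh F_{t-1}\psi_{t-1}=\varphi_{(t)}(\hat c_t)\,\wh F_t\psi_t .
\]
Hence $e^{2\pi b\hat g_k}\mathbf U\psi=\mathbf Ue^{2\pi b\hat g_k}\psi$. The vectors $\psi$ form a core for $e^{2\pi b\hat g_k}$, so $\mathbf U$ commutes with $\hat g_k$.
\end{proof}

\section{Seeds for dotted triangulations}\label{sec:seeds}

\subsection{The Goncharov-Shen seeds}

Vertices of polygons are numbered clockwise. In a {\em dotted triangulation} the triangles are labeled, and each has a marked corner. There are three kinds of moves \cite[\S2.2]{Ki12}.
\begin{itemize}
\item $A_j$ moves the dot of the triangle $j$ one corner counterclockwise.
\item $T_{jk}$ acts in a quadrilateral $0123$. It replaces the triangles $j=013$ and $k=123$ by $j=012$ and $k=023$. Each of these four triangles is dotted at the vertex listed in the middle.
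\item $P$ exchanges two labels.
\end{itemize}
Read from right to left and with $\zeta$ omitted, the equations \eqref{eq:kash} are relations among these moves.

Let $G$ be the split simply connected group of $\g$. Write $u^*=-w_0u$, and let $\h=\h_+\oplus\h_-$ be the eigenspace decomposition of $*$. Thus $\dim\h_-=\ell$.

Place a real decorated flag at each vertex of a polygon, so that the underlying flags form a positive configuration \cite{FoG06}. We take the $a_i$ to be logarithms of absolute values, so sign twists play no role. Two vertices $s,s'$ have a logarithmic Cartan invariant $h_{ss'}\in\h$, and $h_{s's}=h_{ss'}^*$. Rescaling the decoration at $s$ by $\exp u$ adds $u$ to $h_{ss'}$. Let $\xi_s(u)$ be the vector field of this rescaling. For $\h$-valued one-forms, $(\eta\wedge\eta')$ denotes the wedge product taken with the inner product. Fix a reduced word $(i_1,\dots,i_N)$ for $w_0$.

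The following theorem collects what we use from \cite{GSh19}. See \cite[\S5]{GKi21} for a summary of the construction, and \cite{FoG06,Le19} for the earlier cases. Reversing the sign of $\varepsilon$ does not change the cluster variables, and our sign is fixed by (a).

\begin{theorem}[Goncharov-Shen]\label{thm:GS}
Each dotted triangulation $\Delta$ of a polygon determines a seed $\mathbf s_\Delta$ on these configurations, with the following properties.
\begin{enumerate}
\item[(a)] For a triangle $123$ dotted at $1$ there are $N+2r$ coordinates. They are the components, in the basis of simple coroots, of $h_{23}$ and of a chain
\[
h_{12}=\theta_0,\ \theta_1,\ \dots,\ \theta_N=h_{13},\qquad \theta_k-\theta_{k-1}\in\R\alpha_{i_k}^\vee .
\]
The $3r$ components of $h_{12},h_{23},h_{13}$ are frozen. A component along $\alpha_j^\vee$ has $d=|\alpha_j^\vee|^2/2$. The field $\xi_1(u)$ translates every $\theta_k$ by $u$, and
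\[
\Omega=\tfrac12\sum_{k=1}^N(d\theta_{k-1}\wedge d\theta_k)+(\text{terms containing a component of }dh_{23}).
\]
\item[(b)] In general, $\mathbf s_\Delta$ is obtained by identifying the coordinates on common sides of triangles, making these coordinates mutable, and adding the two-forms.
\item[(c)] In every seed the $\xi_s(u)$ are constant vectors, and the mutable $x_k$ depend only on the underlying flags.
\item[(d)] The moves $A$ and $T$ are realized by sequences of mutations at the mutable indices of the triangle and of the quadrilateral, respectively. In particular $\Omega$ is independent of $\Delta$.
\item[(e)] The Langlands duals of these seeds are the seeds of the dual Lie algebra, and the same sequences realize the moves for it.
\end{enumerate}
\end{theorem}

Part (e) is needed only when $\g$ is not simply laced. We fix one sequence for $A$ and one for $T$. The move $P$ is given the empty sequence. A closed path of moves then gives a period.

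\subsection{The phase space of a triangle}

\begin{lemma}\label{lem:moment}
For a triangle, with vertex indices taken modulo $3$,
\begin{equation}\label{eq:moment}
\Omega(\xi_s(u),\cdot\,)=\tfrac12\,(u,\,dh_{s,s-1}-dh_{s,s+1}).
\end{equation}
A vector orthogonal to all mutable $\e_k$ can be written uniquely as $\sum_s\xi_s(u_s)$. The radical of $\Omega$ consists of those with $u_1=u_2=u_3\in\h_+$.
\end{lemma}

\begin{proof}
By (d) we may put the dot at $s$ and take $s=1$. By (a), $\Omega(\xi_1(u),\cdot\,)$ is the telescoping sum $\frac12\sum_k(u,d\theta_k-d\theta_{k-1})$ plus a combination of components of $dh_{23}$. Glue a second triangle to the side $23$. The components of $h_{23}$ become mutable, and $\xi_1(u)$ has no component in the new triangle. By (c), $\xi_1(u)$ is orthogonal to the mutable $\e_k$. So the extra combination vanishes, which proves \eqref{eq:moment}.

For $v=\sum_s\xi_s(u_s)$ we obtain
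\begin{equation}\label{eq:v}
dh_{s,s+1}(v)=u_s+u_{s+1}^*,\qquad \Omega(v,\cdot\,)=\tfrac12\sum_s\big(u_{s+1}^*-u_s,\,dh_{s,s+1}\big).
\end{equation}
Hence $v=0$ forces all $u_s=0$, and these vectors form a space of dimension $3r$.

The $N-r$ mutable $x_k$ are linearly independent. Indeed, by (a), the $x$ of the coordinate replaced at step $k$ of the chain involves the coordinate created at step $k$, and no coordinate created later in the chain. So their common kernel also has dimension $3r$, and the two spaces agree. The radical is now read off from \eqref{eq:v}.
\end{proof}

Let $V=\Lambda/{\rm rad}\,\Omega$ for the triangle. It is symplectic of dimension $N+r+\ell$. For a side $f=(s,s+1)$ and $u\in\h_-$, put
\[
\tau_f(u)=\xi_s(u)+\xi_{s+1}(u)-\xi_{s+2}(u).
\]
From \eqref{eq:v} we get
\begin{equation}\label{eq:tau}
\begin{gathered}
\Omega(\,\cdot\,,\tau_f(u))=(u,dh_f),\qquad \Omega(\tau_f(u),\tau_f(u'))=0,\\
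\Omega(\tau_{s+1,s+2}(u'),\tau_{s,s+1}(u))=-2(u,u').
\end{gathered}
\end{equation}
For $\slt$ the indices are the sides, and (a) together with \eqref{eq:moment} gives $\varepsilon_{23,12}=\varepsilon_{31,23}=\varepsilon_{12,31}=1$. So if $|u|^2=1/2$, the three vectors $\tau_f(u)$ have the Gram matrix of the {\em reversed} $\slt$ seed, in which $\varepsilon$ is replaced by $-\varepsilon$.

Now let $\Delta$ be a dotted triangulation of a polygon or of a punctured surface. In $\bigoplus_tV$, with one summand for each triangle $t$, let $\e_i$ be the sum of the vectors of the triangles that carry the index $i$. Let $E_\Delta$ be the span of the $\e_i$. Likewise, for an edge $f$, let $C_f(u)$ be the sum of the adjacent $\tau_f(u)$.

\begin{lemma}\label{lem:perp}
There is an orthogonal decomposition $E_\Delta^\perp=Z_\Delta\oplus C_\Delta$. Here $C_\Delta$ is spanned by the $C_f(u)$ for the interior edges $f$. The space $Z_\Delta$ consists of the $\h_+$-valued simplicial $1$-cocycles that vanish on boundary edges, and its form is the cup product, up to sign.
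\end{lemma}

\begin{proof}
Let $(v_t)\in E_\Delta^\perp$. By Lemma~\ref{lem:moment}, each $v_t$ is of the form $\sum_s\xi_s(u_s)$. By \eqref{eq:v}, it is determined by the three elements $w_{t,f}=u_{s+1}^*-u_s$, where $f=(s,s+1)$. These are subject only to the condition that their $\h_+$-parts sum to zero.

Orthogonality to the vectors on the edges means that $w_{t,f}=0$ on boundary edges, and that $w_{t,f}+w_{t',f}^*=0$ on an edge between $t$ and $t'$. So the $\h_+$-parts form a cocycle. The $\h_-$-parts form an arbitrary function on the interior edges, and such functions correspond to $C_\Delta$ by \eqref{eq:tau}.

By \eqref{eq:v} the two parts are orthogonal. On $\h_+$-parts the form of one triangle is $\frac12\sum_s(u_{s+1}-u_s,\,u'_s+u'_{s+1})$. Up to sign this is the integral of $(du\wedge du')$ for the affine interpolations of $u$ and $u'$, which gives the cup product.
\end{proof}

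When $\ell>0$, the $\e_i$ of a quadrilateral thus fail to span $V\oplus V$, and we add more vectors. Let $V_0\cong\R^2$ be the space $V$ for $\slt$, and put
\[
W=V\oplus V_0^{\oplus\ell},\qquad W_\Delta=\bigoplus_tW .
\]
Choose an orthogonal basis $u^1,\dots,u^\ell$ of $\h_-$ with $|u^\nu|^2=1/2$. Consider three families of vectors in $W_\Delta$:
\begin{enumerate}
\item[(i)] the vectors $\e_i$;
\item[(ii)] the vectors $C_f(u^\nu)$, for all edges $f$ and all $\nu$;
\item[(iii)] the vectors of the $\slt$ seed in each of the $\ell$ copies of $\bigoplus_tV_0$.
\end{enumerate}
In (ii) and (iii) we take $d=1$, and we declare the vectors on interior edges to be mutable. If $w_0=-1$, only (i) is present.

\begin{proposition}\label{prop:real}
For a polygon, these vectors realize a seed $\tilde{\mathbf s}_\Delta$. Its mutable part is the disjoint union of those of $\mathbf s_\Delta$, of $\ell$ reversed $\slt$ seeds, and of $\ell$ ordinary $\slt$ seeds. Each move is realized by the mutation sequence fixed for $\g$, followed in the case of a flip by the $2\ell$ auxiliary mutations on the diagonal. Closed paths of moves give periods.
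\end{proposition}

\begin{proof}
By Lemma~\ref{lem:perp} and \eqref{eq:tau}, vectors from different families are orthogonal unless both are frozen. The remaining pairings between families are $\Omega(\e_i,C_f(u))=(u,dh_f(\e_i))$ for boundary edges $f$. They are independent of $\Delta$ and unchanged by mutations. So the families mutate independently, and the Gram matrices match after each move.

It remains to show that the vectors span $W_\Delta$. For a polygon $Z_\Delta=0$. By Lemma~\ref{lem:perp}, applied to $\g$ and to $\slt$, a vector orthogonal to (i) and (iii) is $v=\sum_fC_f(w_f)$, summed over the diagonals. Suppose $v\ne0$. Choose $f$ with $w_f\ne0$ that cuts off a subpolygon containing no other such diagonal. Let $f'$ be another side of the triangle of this subpolygon that is adjacent to $f$. Then $\Omega(v,C_{f'}(w_f))=\pm2|w_f|^2\ne0$. So $v$ is not orthogonal to (ii).
\end{proof}

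\subsection{Comparison with $\slt$}

For a path $w$ of moves in a polygon, let $n_A(w)$ and $n_T(w)$ count its moves $A$ and $T$, inverse moves being counted negatively. Let $\cL^0_w$ be its Rogers sum for $\slt$.

\begin{proposition}\label{prop:compare}
There are real constants $p_A,p_T,p_A^\vee,p_T^\vee$ such that every closed path $w$ satisfies
\begin{align*}
\cL_w&=2|\rho^\vee|^2\,\cL_w^0+n_A(w)\,p_A+n_T(w)\,p_T,\\
\cL^\vee_w&=2|\rho|^2\,\cL_w^0+n_A(w)\,p^\vee_A+n_T(w)\,p^\vee_T .
\end{align*}
This holds both for the seeds $\mathbf s_\Delta$ and for the seeds $\tilde{\mathbf s}_\Delta$.
\end{proposition}

\begin{proof}
Reversing a seed changes the sign of every $x_k$, and $L$ is odd. So the contributions of (ii) and (iii) cancel, and it suffices to treat $\mathbf s_\Delta$.

The principal homomorphism ${\rm SL}_2\to G$ maps positive configurations to positive configurations \cite{FoG06}. It turns rescaling by the coroot of ${\rm SL}_2$ into rescaling by $\delta=2\rho^\vee$. We restrict all functions and forms to its image.

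For ${\rm SL}_2$, the configurations on a triangle form a single orbit of the three rescalings, up to signs. The logarithmic lambda lengths are $l_{ss'}=y_s+y_{s'}$, where the $y_s$ are the rescaling parameters. On the image we therefore have
\[
a=a^0+\sum_sy_s\,\xi_s(\delta),\qquad h_{ss'}=l_{ss'}\,\delta+h^0,
\]
with constants $a^0$ and $h^0$, the latter being the same for all ordered pairs of vertices. By \eqref{eq:moment},
\[
\vartheta=-\sum_s\Omega(\xi_s(\delta),a)\,dy_s=-\frac{|\delta|^2}{2}\sum_s(l_{s,s-1}-l_{s,s+1})\,dy_s .
\]
For $\slt$ itself $|\delta|^2=2$. So $\vartheta$ is $2|\rho^\vee|^2$ times the corresponding form for $\slt$, wherever the dot is placed. By (b), the same is true for every $\Delta$.

By \eqref{eq:dL}, the function $\cL-2|\rho^\vee|^2\cL^0$ of a single move is now constant on the image. It depends only on the flags of the triangle or quadrilateral involved. So it takes one value $p_A$ for all moves $A$ and one value $p_T$ for all moves $T$. Summing along $w$ gives the first formula on the image. Since $\cL_w$ is constant by Lemma~\ref{lem:rogers}, it holds everywhere.

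The argument did not use the scale of the inner product. By (e) it therefore applies to the dual Lie algebra, whose simple coroots $\alpha_j$ satisfy $|\alpha_j|^2/2=1/d_j$. This gives the second formula.
\end{proof}

\begin{lemma}\label{lem:sl2}
We have $\cL_w^0=-1$ for $w=(T_{23}T_{12})^{-1}T_{12}T_{13}T_{23}$. For the other two relations in \eqref{eq:kash}, $\cL^0_w=0$.
\end{lemma}

\begin{proof}
The moves $A$ and $P$ involve no mutation for $\slt$. The flip in a quadrilateral $0123$ contributes $L(x_{0123})$, where $x_{0123}=l_{01}+l_{23}-l_{12}-l_{03}$. The two flips in the third relation have opposite values of $x$, so they cancel. For the pentagon $01234$ the sum is
\[
L(x_{1234})+L(x_{0134})+L(x_{0123})-L(x_{0124})-L(x_{0234}).
\]
Put the vertices at points $z_0<z_1<z_2<z_3<z_4=\infty$ of the projective line, with $z_1-z_0\ll z_2-z_1\ll z_3-z_2$. All five arguments tend to $-\infty$, so the sum is $-3+2=-1$.
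\end{proof}

\section{Dilogarithmic central extensions of $T$}\label{sec:ext}

\subsection{The Kashaev system of $\g$}

Put $\cH=\cH_W=L^2(\R^n)$, where $n=(N+r+3\ell)/2$. Proposition~\ref{prop:real} and formula \eqref{eq:K} give operators $\bK_A$ on $\cH$ and $\bK_T$ on $\cH\otimes\cH$, each defined up to sign. We shall take $\bA$ and $\bT$ to be scalar multiples of their inverses, so that moves compose from right to left.

Conjugation by these operators is the quantum cluster transformation of the move. If $w_0=-1$, the $\e_i$ span, so this property determines them up to scalars. For $\slt$, write $\hat\e_{12}=Q$, $\hat\e_{23}=P-Q$, $\hat\e_{31}=-P$, where $[P,Q]=\frac1{2\pi i}$. Then $\bK_T^{-1}$ is a multiple of Kashaev's operator $e^{2\pi iP_1Q_2}\Psi_b(Q_1+P_2-Q_2)^{-1}$.

\begin{proof}[Proof of Theorem~\ref{thm:system}]
A move in a larger polygon mutates only at vectors supported in its own triangles, and changes only the components in those triangles. So its operator is $\pm\bK_A$ or $\pm\bK_T$, acting on the corresponding tensor factors.

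The operator of the move $P$ is a metaplectic lift of the exchange of two summands $W$. A linear change of variables $M$ lifts to $\psi\mapsto\pm(\det M)^{-1/2}\,\psi\circ M^{-1}$. Here $\det M=(-1)^n$, so the lift is $\pm i^n\bP$.

Put $\kappa=b^2|\rho|^2+b^{-2}|\rho^\vee|^2$. By Propositions~\ref{prop:scalar} and \ref{prop:compare}, there are $\omega_A,\omega_T\in{\rm U}(1)$ such that every closed path $w$ satisfies
\[
\bK_w=\pm\,\omega_A^{n_A(w)}\,\omega_T^{n_T(w)}\,e^{\pi i\kappa\cL^0_w/12}.
\]
Set $\bA'=\omega_A\bK_A^{-1}$ and $\bT'=\omega_T\bK_T^{-1}$. Lemma~\ref{lem:sl2} gives
\begin{gather*}
\bA'^3=\pm1,\qquad \bT'_{12}\bT'_{13}\bT'_{23}=\pm e^{\pi i\kappa/12}\,\bT'_{23}\bT'_{12},\\
\bT'_{12}\bA'_1\bT'_{21}=\pm i^n\,\bA'_1\bA'_2\bP .
\end{gather*}
Put $\bA=\pm\bA'$ and $\bT=\pm e^{-\pi i\kappa/12}\bT'$, choosing the signs so that the first two equations of \eqref{eq:kash} hold. The third then holds with $\zeta=\pm i^ne^{-\pi i\kappa/6}$. Hence
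\[
\zeta^{-6}=(-1)^ne^{\pi i\kappa}.
\]

It remains to find the parity of $n$. Let $m_1,\dots,m_r$ be the exponents of $\g$. Their sum is $N$, and exactly $\ell$ of them are even. The number of positive roots of height $k$ is the number of exponents that are at least $k$ \cite{Ko59}. Therefore, modulo $2$,
\[
n\equiv\frac{N+r-\ell}2=\sum_j\Big\lceil\frac{m_j}2\Big\rceil\equiv\sum_j\frac{m_j(m_j+1)}2=\sum_{\alpha>0}{\rm ht}\,\alpha=2(\rho,\rho^\vee).
\]
Since $\kappa+2(\rho,\rho^\vee)=|b\rho+b^{-1}\rho^\vee|^2$, we conclude that
\begin{equation}\label{eq:zeta6}
\zeta^{-6}=\zeta_\g^{-6}=e^{2\pi i(c_\g-r)/24}.
\end{equation}
Multiplying $\bA$ by a cube root of unity preserves the first two relations and divides $\zeta$ by that root. So we can arrange that $\zeta=\pm\zeta_\g$.
\end{proof}

\subsection{Proof of the main theorem}

Apply Theorem~\ref{thm:kim} to the system just constructed. If $\zeta=-\zeta_\g$, replace $\wh\alpha$ by $-\wh\alpha$, which does not change the projective representation. The two commutator relations hold, and
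\[
(\wh\beta\wh\alpha)^5=\zeta_\g^{-3},\qquad \wh\alpha^4=\zeta_\g^{-2},\qquad \wh\beta^3=1 .
\]
So the class in $H^2(T;{\rm U}(1))$ is $6\chi\otimes\zeta_\g^{-1}=\chi\otimes\zeta_\g^{-6}$, and \eqref{eq:zeta6} gives the stated value. The group $T$ is perfect and $\chi$ belongs to a basis of $H^2(T;\Z)$ \cite{GhS87}. Hence $\chi$ maps $H_2(T;\Z)$ onto $\Z$, and $\chi\otimes\omega$ vanishes only for $\omega=1$.

If $\g$ is simply laced, then $\rho=\rho^\vee$. The Freudenthal-de Vries formula gives $2|\rho|^2=\mathsf h\dim\g/6=D$, which is the integer $\sum_{\alpha>0}{\rm ht}\,\alpha$. Thus $\zeta_\g=\zeta_{\slt}^D$. The displayed relations are then those of $T_{3D,2D,0,0}$ with $z=\zeta_{\slt}^{-1}$. Its class is $(36D-30D)\chi=(\mathsf h\dim\g)\chi$. \qed

\begin{remark}
An integral class is meaningful only once the scalar representing $z$ is fixed, as Kim points out in the last remark of \cite[\S1]{Ki12}. For example, replacing $\wh\alpha$ by $\zeta^{1/2}\wh\alpha$ turns the relations of Theorem~\ref{thm:kim} into those of $T_{1,0,0,0}$ with $z=\zeta^{-1/2}$. That extension has the class $12\chi$ found in \cite{FuS10}. The class in $H^2(T;{\rm U}(1))$ does not depend on such choices.
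\end{remark}

\section{Mapping class groups of punctured surfaces}

Let $S$ be a closed oriented surface $\bar S$ of genus $g\ge3$ with $s\ge4$ punctures. Reversing the orientation changes the signs of $\lambda$ and the ${\rm eu}_p$, and we fix it to agree with \cite{FuKas14}. A Kashaev system gives a projective representation of $\Gamma$ on $\cH^{\otimes(4g-4+2s)}$, by composing moves along a path from a dotted triangulation to its image.

\begin{theorem}[Funar-Kashaev \cite{FuKas14}]\label{thm:FK}
For any Kashaev system with constant $\zeta$, this representation has class $(12\lambda+\sum_p{\rm eu}_p)\otimes\zeta^{-6}$.
\end{theorem}

We now define the representation that occurs in Theorem~\ref{thm:surface}. Let $\bar E_\Delta$ be the quotient of $E_\Delta$ by its radical. Its Schr\"odinger representation is the irreducible representation of the logarithmic quantum torus of $S$ in which the center acts by zero.

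Consider a move $\Delta\to\Delta'$, and its mutation sequence for $\g$ in the triangle or quadrilateral concerned. The vectors at which it mutates lie in $E_\Delta$, and its linear part carries $E_{\Delta'}$ onto $E_\Delta$. So \eqref{eq:K} defines an operator between the Schr\"odinger representations of $\bar E_{\Delta'}$ and $\bar E_\Delta$. These are the Fock-Goncharov intertwiners at trivial central character. Composing their inverses along paths gives operators $\mathsf R_\g(F)$ for $F\in\Gamma$. The auxiliary families play no part in this definition.

\begin{proof}[Proof of Theorem~\ref{thm:surface}]
Let $E'\subset W_\Delta$ be the span of the families (i) and (iii), and let $Y$ be its radical. By Lemma~\ref{lem:perp}, applied to $\g$ and to $\slt$,
\[
E'^\perp=C_\Delta\oplus Z^1(\bar S;\h_+\oplus\R^\ell).
\]
The space $Y=E'\cap E'^\perp$ is also the radical of $E'^\perp$, and $Y^\perp=E'+E'^\perp$. The radical of the cup product consists of the coboundaries, and $\dim\h_++\ell=r$. We obtain an orthogonal decomposition
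\begin{equation}\label{eq:red}
Y^\perp/Y=\bar E_\Delta\ \oplus\ (\bar E^{\slt}_\Delta)^{\oplus\ell}\ \oplus\ C_\Delta/{\rm rad}\ \oplus\ H^1(\bar S;\R^r).
\end{equation}

Each move of the Kashaev system is a product of functions of vectors in $E'+C_\Delta$ and a metaplectic operator. Its linear part respects the spans of the three families, so it respects $Y$. It acts on cocycles by the natural identification. To see this, note that on the triangle or quadrilateral concerned a cocycle is the coboundary of a function $u_s$ on the vertices. The corresponding vector is $\sum_s\xi_s(u_s)$. By (c) and \eqref{eq:exch}, this vector is the same in all the seeds.

Write $\cH_{W_\Delta}=L^2(Y^*;\cH_{Y^\perp/Y})$. Our functions of vectors in $Y^\perp$ act fiberwise, and strongly continuously in the base point. A metaplectic operator preserving $Y$ acts by a linear change of variable in $Y^*$, followed by a strongly continuous family of fiber operators. At the origin, the fiber operator is a nonzero multiple of a metaplectic lift of the induced map of $Y^\perp/Y$.

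Hence the operators representing $\Gamma$ preserve continuous sections. Evaluating these sections at the origin gives a projective representation on $\cH_{Y^\perp/Y}$ with the same cocycle. By \eqref{eq:red}, its operators are nonzero multiples of
\[
\mathsf R_\g\otimes\mathsf R_{\slt}^{\otimes\ell}\otimes\overline{\mathsf R}_{\slt}^{\otimes\ell}\otimes\mathsf W^{\otimes r}.
\]
Here $\mathsf W$ is the metaplectic representation attached to $H^1(\bar S;\R)$, or its conjugate. The third factor comes from the reversed seeds. It is the complex conjugate of the second, because conjugation reverses $\Omega$ and inverts each $\phi_t$, and the signs $\sigma_t$ in \eqref{eq:K} may be chosen freely.

A tensor product of unitary operators is scalar only if each factor is. So each factor above is a projective representation, and their classes add. Rescaling operators does not change the class, since $H^2(\Gamma;{\rm U}(1))$ embeds in $H^2(\Gamma;\mathbb C^\times)$.

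The second and third factors cancel. The metaplectic double cover of ${\rm Sp}(2g,\R)$ pulls back to $\lambda$ modulo $2$, so $\mathsf W$ has class $\lambda\otimes(-1)$. By Theorem~\ref{thm:FK} and \eqref{eq:zeta6}, the class of $\mathsf R_\g$ is
\[
\Big(12\lambda+\sum_p{\rm eu}_p\Big)\otimes e^{2\pi i(c_\g-r)/24}+\lambda\otimes(-1)^r .
\]
The terms in $\lambda$ combine to $\lambda\otimes e^{\pi ic_\g}$, which proves the theorem.
\end{proof}

\end{document}
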